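# Short tests suffice: a simple proof of decidability for parametric interrupt timed automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Bérard, Haddad, Jovanović and Lime proved that existential, universal and robust reachability for parametric interrupt timed automata with auxiliary clocks are in 2-EXPSPACE, and in PSPACE for a fixed number of levels. We give a short proof. Give a clock of level $i$ the weight $2^i-1$, and identify two configurations if no guard-shaped expression of small weight distinguishes them. This equivalence is a bisimulation of finite index. The proof lowers the general bound to EXPSPACE, which we show is optimal for the existential and universal problems.

## 1. Introduction

Fix a parametric interrupt timed automaton (PITA, see Section 2) with parameter set $P$, and a target state. Let $R\subseteq\mathbb R^P$ be the set of parameter valuations for which the target is reachable. The input may include a *scope* $S\subseteq\mathbb R^P$, given by a prenex first-order formula over the reals. By default $S=\mathbb R^P$. There are three problems.

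- **Existential:** does $S$ meet $R$?
- **Universal:** is $S$ contained in $R$?
- **Robust:** does $S$ meet the interior of $R$?

We also cover the variant of the robust problem that asks whether $S\cap R$ has nonempty interior.

### Previous results

Interrupt timed automata were introduced in [2, 3]. The main theorem of [1] (Theorem 4 in the arXiv version) puts the three problems in 2-EXPSPACE, and in PSPACE when the number of levels is fixed.

Its proof saturates sets of expressions whose coefficients are rational functions of the parameters. Separate lemmas show that the saturation terminates and control the number, denominators, degrees and bit sizes of the expressions. The parameter space is then partitioned, and a class automaton is built for each part by case analysis.

Later work studied *polynomial* interrupt timed automata. Their reachability problem was put in 2-EXPTIME by adapting cylindrical algebraic decomposition, with auxiliary clocks and richer updates treated as extensions [4]. Bérard and Haddad [5] obtained EXPSPACE for polynomial interrupt timed automata by a combinatorial argument, and proved a PSPACE lower bound.

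That line of work turns parameters into additional levels, so its bounds do not give the PSPACE part of the theorem, where the number of parameters is unrestricted. Guessing a whole run, as in [3], cannot give that part either. One level with $r$ auxiliary clocks can implement an $r$-bit counter, so shortest runs can be exponentially long.

### What is new

The main contribution is a short proof of the following strengthening of the theorem of [1].

**Theorem 1.** *Let $N$ be the input size and $n$ the number of levels.*

1. *A quantifier-free formula defining $R$ can be printed in work space $(2^nN)^{O(1)}$.*
2. *The existential, universal and robust problems, with arbitrary first-order scopes, are in EXPSPACE.*
3. *For fixed $n$ they are in PSPACE. Here the scope may be absent, polyhedral, existential, or have any fixed number of quantifier alternations.*

The condition on scopes in part 3 is implicit in [1], whose PSPACE bound uses Canny's theorem on existential formulas [6]. It cannot be dropped unless PSPACE = NEXPTIME. Indeed, if the target is the initial state, the existential problem is satisfiability of the scope, which is NEXPTIME-hard for unrestricted formulas [7].

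Instead of computing the expressions that the automaton needs, we take *all* expressions of the right shape up to a given weight. The weights are chosen so that updates never make an expression heavier. Finiteness and the size bounds then follow from the definition. No saturation or termination argument is needed, and one graph serves all parameter valuations. The only substantial external tool is a general decision procedure for the reals.

The idea of obtaining a bisimulation by ordering the thresholds of the active clock comes from [2, 3]. Treating parameters and clocks together through sign conditions comes from [4]. Taking all expressions up to a size bound is in the spirit of Ferrante and Rackoff [8] and of Alur and Dill's regions [9]. The new ingredient is the weighting, which makes such a family closed under updates.

Sections 2–4 prove Theorem 1. Section 5 adds a matching lower bound, which to my knowledge is also new.

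## 2. The model

The clocks are partitioned into levels, $X=X_1\uplus\dots\uplus X_n$. Each $X_k$ contains one *main* clock $x_k$, and its other clocks are *auxiliary*. For $0\le k\le n$ put
$$A_k=\{a_0+a_1x_1+\dots+a_kx_k \;:\; a_0,\dots,a_k\in\mathbb Q[P]\}.$$
The *tests of level $k$* are the elements of $T_k$, where $T_0=A_0=\mathbb Q[P]$ and, for $k\ge1$,
$$T_k=\{az+b \;:\; a\in A_0,\ z\in X_k,\ b\in A_{k-1}\}\ \cup\ \{z-y \;:\; y,z\in X_k\}.$$
Note that $A_k\subseteq T_k$.

A PITA has a finite set $Q$ of states and an initial state $q_0$. Each state has a level $k\in\{1,\dots,n\}$ and an *active clock* in $X_k$. A transition from level $k$ to level $k'$ carries a guard and an update.

- The guard is a conjunction of comparisons of level-$k$ tests with $0$.
- The update $u$ acts on all clocks simultaneously. Clocks above level $\min(k,k')$ are set to $0$. Every other clock $z\in X_i$ receives the value of an expression $u(z)\in X_i\cup A_{i-1}$. The main clock $x_i$ may receive an auxiliary clock only if $i=k=k'$.

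A *configuration* is a pair $(q,v)$ with $q\in Q$ and $v\in\mathbb R^{P\cup X}$, such that all clocks above the level of $q$ vanish at $v$. A *step* is one of the following:

- a delay, which adds some $d\ge0$ to the active clock;
- a transition whose guard holds, which changes the state and applies the update.

Parameters never change. We have $\pi\in R$ if and only if some sequence of steps leads from $(q_0,(\pi,\mathbf 0))$ to the target state.

This is the model of [1]. There the clocks above level $k$ are left unchanged rather than reset, but they are already $0$. Polynomials are written as sums of monomials, with binary coefficients and unary exponents. The proof of Theorem 1 also works with binary exponents.

## 3. Short tests define a bisimulation

Let $K\subseteq\mathbb Q[P]$ consist of $0$, $1$ and all coefficients occurring in the guards and updates, constant terms included. A *term* is an expression built with the binary operations $+,-,\times$ from leaves in $K\cup X$. Its *weight* is the sum of the weights of its leaves, where

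> an element of $K$ weighs $1$, and a clock of level $i$ weighs $2^i-1$.

A polynomial *has weight at most $w$* if it equals some term of weight at most $w$.

With coefficients in $K$, the term $a_0+a_1x_1+\dots+a_{i-1}x_{i-1}$ weighs $1+2+\dots+2^{i-1}=2^i-1$. So a clock is at least as heavy as anything that can be assigned to it. Substituting at the leaves of a term gives:

**(W)** *Weight does not increase when we apply an update of the automaton, or replace clocks by $0$, by $1$, or by clocks of the same level.*

Define the *short tests* by
$$F_k=\{f\in T_k \;:\; f\text{ has weight at most }4^{2n-k}\},\qquad F=F_0\cup\dots\cup F_n .$$
The set $F$ is finite, because its members are given by terms with at most $16^n$ leaves. It contains every test in a guard, because those weigh less than $2^{n+1}\le4^n$.

Write $\operatorname{sgn}(v)\in\{-,0,+\}^F$ for the vector of signs of the short tests at $v$. Write $v\sim v'$ if $\operatorname{sgn}(v)=\operatorname{sgn}(v')$.

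**Lemma 2.** *Suppose that all clocks above level $k$ vanish at $v$ and $v'$, and that each test in $F_0\cup\dots\cup F_k$ has the same sign at $v$ and $v'$. Then $v\sim v'$.*

*Proof.* Let $f\in F_i$ with $i>k$. Replace the clocks above level $k$ by $0$. This changes neither $f(v)$ nor $f(v')$. The result lies in $A_k$, and hence in $F_k$ by (W). ∎

**Lemma 3.** *Let $(q,v)$ and $(q,v')$ be configurations with $v\sim v'$. For every step $(q,v)\to(q_1,v_1)$ there is a step $(q,v')\to(q_1,v_1')$ with $v_1\sim v_1'$. A transition is matched by the same transition, and a delay by a delay.*

*Proof.* Let $k$ be the level of $q$.

**Transitions.** The guard consists of short tests, so it also holds at $v'$. Let $u$ be the update and $k'$ the level of $q_1$. By Lemma 2 we need only consider $f\in F_i$ with $i\le\min(k,k')$.

Let $f[u]$ be obtained from $f$ by replacing every clock $z$ by $u(z)$. The value of $f$ after the transition is the value of $f[u]$ before it. So it suffices to show that $f[u]\in F_i$.

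This is trivial for $i=0$, so let $i\ge1$. For $j<i$ we have $j<k$, hence $u(x_j)\in A_j$. Thus $u$ maps $A_{i-1}$ into itself. It also maps $X_i$ into $X_i\cup A_{i-1}$. Therefore it maps both kinds of level-$i$ tests into $T_i$. By (W), $f[u]\in F_i$.

**Delays.** Let $z\in X_k$ be the active clock and $d$ the delay. Tests of lower levels do not contain $z$, so by Lemma 2 we need only consider $F_k$.

Write each $f\in F_k$ as $f=a_fz+b_f$, with $a_f\in A_0$ and $b_f$ free of $z$. Let $f|_t$ denote $f$ with $z$ replaced by $t$. By (W), the slope $a_f=f|_1-f|_0$ has weight at most $2\cdot4^{2n-k}$. So it lies in $F_0$ and has the same sign at $v$ and $v'$. If this sign is $0$, no delay affects $f$. Let $H$ be the set of the remaining $f\in F_k$.

*Claim. For $f,g\in H$, the polynomial $D=a_fb_g-a_gb_f$ has the same sign at $v$ and $v'$.*

If $g=\pm(z-y)$ with $y\in X_k$, then $D=\mp f|_y$, and $f|_y\in F_k$ by (W). The case where $f$ is such a difference is symmetric. Otherwise $b_f,b_g\in A_{k-1}$, so $D\in A_{k-1}$. Moreover
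$$D=f|_1\cdot g|_0-f|_0\cdot g|_1$$
has weight at most $4\cdot4^{2n-k}$ by (W). Hence $D\in F_{k-1}$, which proves the claim.

For $f\in H$ consider the root $r_f=-b_f/a_f$. We have
$$z-r_f=\frac{f}{a_f},\qquad r_f-r_g=\frac{D}{a_fa_g}.$$
So the finitely many numbers $z$ and $r_f$ $(f\in H)$ are ordered in the same way at $v$ and at $v'$, ties included. Choose an increasing bijection $h:\mathbb R\to\mathbb R$ that sends their values at $v$ to their values at $v'$. From $v'$, delay by
$$d'=h\bigl(z(v)+d\bigr)-h\bigl(z(v)\bigr)\ \ge 0 .$$
Delays change neither $a_f$ nor $r_f$. By the choice of $h$, the new value of $z$ compares with each $r_f$ in the same way on both sides. Hence each $f=a_f(z-r_f)$ in $H$ has the same sign on both sides. ∎

## 4. Proof of Theorem 1

### A finite graph

The *type* of a configuration $(q,v)$ is $(q,\operatorname{sgn}(v))$. Let $G$ be the graph whose vertices are the pairs $(q,\sigma)$, with $q\in Q$ and $\sigma$ in the image of $\operatorname{sgn}$. Put an edge $\tau\to\tau'$ if *some* configuration of type $\tau$ has a step to a configuration of type $\tau'$. By Lemma 3, *every* configuration of type $\tau$ then has such a step.

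So runs project to paths, and a path lifts to a run from any configuration of its first type. Call $\sigma$ *good* if $G$ has a path from $(q_0,\sigma)$ to a vertex with the target state. Then $R$ is defined by the quantifier-free formula
$$\rho(\pi)\ :=\ \bigvee_{\sigma\text{ good}}\bigl[\operatorname{sgn}(\pi,\mathbf 0)=\sigma\bigr].$$
The three problems ask for the truth of the sentences
$$\exists\pi\,\bigl(S(\pi)\wedge\rho(\pi)\bigr),\qquad\qquad \forall\pi\,\bigl(S(\pi)\to\rho(\pi)\bigr),$$
$$\exists\pi\,\exists\varepsilon\,\forall\pi'\,\Bigl(S(\pi)\wedge\varepsilon>0\wedge\bigl(\|\pi'-\pi\|_\infty<\varepsilon\to\rho(\pi')\bigr)\Bigr).$$
For the variant of the robust problem, replace $\rho(\pi')$ by $S(\pi')\wedge\rho(\pi')$.

The vertices and edges of $G$ are described by existential sentences over the reals. So decidability already follows from Tarski's theorem, and it remains to count space.

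### Space

We use the standard bounds for the theory of the reals.

**Fact (Renegar [10]).** *Let $L$ bound the length of the input and the degrees of the integer polynomials in it.*

- **(a)** *The sign vectors taken on $\mathbb R^r$ by a list of polynomials can be listed in work space $(r\log L)^{O(1)}$.*
- **(b)** *A prenex sentence with $\omega$ quantifier blocks, of sizes $r_1,\dots,r_\omega$, can be decided in work space $(2^\omega r_1\cdots r_\omega\log L)^{O(1)}$.*

These are Proposition 4.1 and Theorem 1.1 of [10], with parallel time converted to work space in the usual way [11]. For (a) stated in terms of work space, see [12, Theorem 1].

Call a computation *small* if it uses work space $(2^nN)^{O(1)}$. The length $L$ of its output then satisfies $\log L\le(2^nN)^{O(1)}$. A composition of a fixed number of small computations is small, since intermediate bits can be recomputed on demand. Each of the following stages is small.

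1. **List $F$.** Run through all terms with at most $16^n$ leaves. Written in full, each has length $O(16^nN)$. It can be multiplied out, one monomial at a time, in space polynomial in that length. Keep the result if, for some $k$, it lies in $T_k$ and the term weighs at most $4^{2n-k}$. Clear denominators by a positive factor. Repetitions are harmless.
2. **List the vertices of $G$**, by Fact (a).
3. **List the edges of $G$**, by Fact (b). Each pair of vertices gives one existential sentence in $O(N)$ variables, namely the two valuations and the delay.
4. **Print $\rho$.** By Savitch's theorem, the good vectors are found in space $O(\log^2|G|)$.

This proves part 1.

Finally, put the relevant sentence in prenex form and apply Fact (b). The sentence has $O(N)$ variables, so $2^\omega r_1\cdots r_\omega\le2^{O(N)}$. The total space is therefore $2^{O(N)}$, which proves part 2.

If the scope has a fixed number of alternations, then $\omega$ is bounded and $2^\omega r_1\cdots r_\omega\le N^{O(1)}$. The total space is then $(2^nN)^{O(1)}$, which proves part 3. ∎

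### Two remarks

**Canny's theorem suffices for the original bounds.** The simplification does not depend on using a stronger tool than [1], which uses only that existential sentences are decidable in PSPACE [6].

The list $F$ has total length $M=N^{2^{O(n)}}$. Take all of $Q\times\{-,0,+\}^F$ as the vertex set. The theorems of Canny and Savitch decide goodness in space $M^{O(1)}$.

For the existential (universal) problem with an existential scope, search for a good (non-good) vector of the form $\operatorname{sgn}(\pi,\mathbf 0)$ with $\pi\in S$. For the unscoped robust problem, search for a good vector $\operatorname{sgn}(\pi,\mathbf 0)$ that is zero only at those $f$ for which $f(\cdot,\mathbf 0)$ is the zero polynomial. This is correct because such vectors define open sets whose union is dense. Space $M^{O(1)}$ is doubly exponential, and polynomial for fixed $n$.

**The other upper bounds of [1] follow too.** Label the edges of $G$ by the letters of the transitions, with delays silent. By Lemma 3, this gives a finite automaton for the untimed language at any parameter valuation.

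The 2-EXPTIME bounds for unparametrized and additively parametrized automata follow from part 2. For these automata with fixed numbers of clocks and parameters, $F$ is computable in polynomial time. Renegar's algorithms take polynomial time in a fixed number of variables [10]. So the construction, with ordinary graph search, gives the PTIME bounds of [1], including polyhedral scopes.

## 5. EXPSPACE is optimal

**Proposition 4.** *The existential and universal problems are EXPSPACE-complete, even without scopes and without auxiliary clocks.*

*Proof.* Membership is Theorem 1. For hardness we reduce from the following problem. Given a counter machine and $r$ in unary, does the machine halt from zero counters by a run whose counters stay in $[0,2^{2^r})$? This is EXPSPACE-hard, since a tape of length $\ell$ can be simulated by counters bounded by $2^{O(\ell)}$ [13].

Use parameters $p_0,\dots,p_r$ and one clock per level. From the lowest level upwards, the clocks are
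$$g_0,\ h_0,\ g_1,\ h_1,\ \dots,\ g_{r-1},\ h_{r-1},\ g_r,$$
then one clock for each counter, and finally a dummy clock. The machine's states lie at the top level, so delays in them affect only the dummy clock. The target is the halting state.

From $q_0$, at level 1, a transition enters the machine's initial state and resets $g_0$. Its guard is $p_0=2\wedge\bigwedge_{i<r}p_{i+1}=p_i^2$, which forces $p_i=2^{2^i}$. Every machine state has an unguarded self-loop for each of the updates
$$g_0:=0,\qquad g_0:=1,\qquad h_i:=g_i,\qquad g_{i+1}:=g_i+p_ih_i\qquad(i<r).$$

The clocks $g_i$ and $h_i$ always hold integers in $[0,p_i)$. By induction on $i$, the loops can put any such integer in $g_i$ without changing higher clocks. Indeed, to put $\alpha+p_i\beta$ in $g_{i+1}$, put $\beta$ in $g_i$, copy it to $h_i$, put $\alpha$ in $g_i$, and apply the last update.

Simulate the instruction $c:=c\pm1$ by a transition with guard $g_r=c\pm1$ and update $c:=g_r$. Simulate a zero test by the guards $c=0$ and $c>0$. Then $R\neq\emptyset$ if and only if the machine has a halting run within the bound.

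For the universal problem, add transitions from $q_0$ to the target, one for each way ($<$ or $>$) in which an equation of the initial guard can fail. Then $R=\mathbb R^P$ if and only if the machine has such a run. ∎
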